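# Quantum Relatives of the Alexander Polynomial as Limits of Spin Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jones invariant of a connected bridgeless trivalent graph, taken with large colors near a root of unity, is shown to converge to the Deguchi–Akutsu invariant of the graph divided by Viro's Alexander invariant. Hence the Jones invariants of a graph determine its colored Alexander invariants of all orders. The Melvin–Morton–Rozansky theorem and Rozansky's rationality theorem are extended to graphs.

## Introduction

### Two Families of Invariants

Quantum $sl(2)$ gives two kinds of invariants of a framed trivalent graph $\Gamma\subset S^3$. For generic quantum parameter, edges are colored with natural numbers, and one gets the Jones invariant $J$, or quantum spin network [KR], [RT]. At $\xi=e^{\pi\mathbf i/r}$, edges are colored with complex numbers, and one gets the invariant $F_r$ of Deguchi and Akutsu [DA], see also [CM], [CGP]. Viro [V] worked out the case $r=2$ as an extension of the Conway function to graphs, following the Jones theory step by step.

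The two theories are built in parallel, but from different modules. This paper shows that the second is a limit of the first.

### Earlier Work

For knots, the Alexander polynomial is recovered from the colored Jones polynomials by the Melvin–Morton–Rozansky theorem, proved by Bar-Natan and Garoufalidis [BG]. Rozansky [R1] proved that the higher terms of the expansion are rational, and treated links in [R2]. Garoufalidis and Lê [GL] turned the formal expansion into an analytic one. Willetts [W] showed that the colored Jones polynomials of a knot determine all its invariants $F_r$. The quotient of $F_r$ by the Alexander polynomial appears there and in [G+], [MW]. Bao and Wu [BW] studied the Alexander polynomial of graphs carrying a positive flow.

As far as I know, no theorem of Melvin–Morton type was available for graphs with vertices.

### Results

Let $x$ be a nowhere zero integer flow on $\Gamma$, and let $\alpha$ be a fixed integer correction. The main result, Theorem 3.1.A, states that
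$$
(\text{framing factor})\cdot J\big(Nx+\alpha;\ \xi e^{\theta/N}\big)\ \longrightarrow\ \pm\,\frac{F_r\big(\alpha+\frac{r\theta}{\pi\mathbf i}x\big)}{\Delta(r\theta x)}\qquad(N\to\infty)
$$
for all small complex $\theta\ne0$. Here $\Delta$ is Viro's invariant of $\Gamma$ colored with a flow. Nothing is assumed about the embedding, and all admissible types of vertices are allowed. There are three consequences.

- The Jones invariants of $\Gamma$ determine every $F_r$, and in particular Viro's $sl(2)$-Alexander invariant (4.1.A).
- For $r=1$ there is a full asymptotic expansion with rational coefficients (4.2.A).
- The invariants $F_r$ of an arbitrary link are expressed through such limits (Section 4.3).

The four-dimensional invariants that motivated [V] are not constructed here.

### Method

Both invariants are written as sums over distributions of balls on a diagram, in the spirit of the random walk model of Lin and Wang [LW]. At a root of unity the balls separate into packets of size $r$ and a remainder. For knots this idea is due to Willetts and Martel–Willetts [W], [MW].

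Vertices cause two difficulties. They create and annihilate balls, and their weights have denominators that depend on the colors. As a result, the sum does not converge in the completed rings used for knots. Instead we prove an exponential estimate for the weights that is uniform in the colors. Its source is the random walk along the flow.

## 1. Graphs, Flows and Diagrams

### 1.1. Graphs and Flows

A *graph* is a connected trivalent graph $\Gamma\subset S^3$ with at least one vertex and no bridge, framed by an oriented surface. A *flow* is a 1-cycle on $\Gamma$.

Since there is no bridge, there is a nowhere zero integer flow. Fix one and orient the edges so that it is positive. Then any edge can be reached from any other by an oriented path. Each vertex is either a *merge*, with two incoming edges, or a *split*, with two outgoing edges. These two edges are called *thin*. The left one is denoted by $a$ and the right one by $b$. The third edge $c$ is called *thick*. We also fix an edge $e_0$.

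### 1.2. Colorings

A *coloring* assigns complex numbers to the edges so that at each vertex the *defect*
$$k=(a+b-c)/2$$
is a nonnegative integer. In local formulas an edge and its color are denoted by the same letter.

A *Jones coloring* has integer colors and $k\le\min(a,b)$ at each vertex. An *$r$-coloring* has no integer color and has $k\le r-1$ at each vertex.

Reversing an edge amounts to dualizing its module, so the choice of orientation loses no colorings. Bridges are excluded because the vertex conditions force the color of a bridge to be an integer.

### 1.3. Braided Diagrams

A *braided diagram* is a vertical composition of crossings, merges and splits, with all strands directed upwards. The top ends are joined to the bottom ends by *closing strands* that pass on the right.

**1.3.A. Braiding a Graph.** *Every graph has a braided diagram with the blackboard framing in which the leftmost ends lie on $e_0$.*

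*Proof.* Place the vertices so that the framing is flat near them and the adjacent edges run in the positive direction around an axis. Alexander's argument for links, applied to the remaining arcs, makes all edges run in this direction. Markov stabilizations adjust the framings, and a conjugation brings $e_0$ to the left. ∎

Fix such a diagram. The crossings and vertices divide it into *segments*. The segment containing the leftmost ends is called the *cut segment*. For a function $n$ on the edges put
$$
B(n)=\frac12\sum_{\text{crossings}}\pm\, n_an_b,\qquad \rho(n)=\sum n_e .
$$
In the first sum, $\pm$ is the sign of the crossing and $a,b$ are its two edges. The second sum runs over the closing strands other than the cut one. If $n$ is a flow, then $2B(n)$ is its self-linking number.

### 1.4. States

Fix the defects. A *state* $\sigma$ puts a nonnegative number of *balls* on each segment, and none on the cut segment. It also includes the following local data, all nonnegative integers.

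- At a crossing, the overpass $a$ enters with $i$ balls and the underpass $b$ with $j$ balls. They leave with $i-m$ and $j+m$ balls, where $0\le m\le i$.
- At a vertex of defect $k$, the edges $a,b,c$ carry $i+d$, $\ j+k-d$ and $l=i+j$ balls respectively, where $0\le d\le k$.

Let $L=L(\sigma)$ be the sum of the numbers of balls over all segments. The number of states with a given $L$ is bounded by a polynomial in $L$.

## 2. State Sums

### 2.1. Boltzmann Weights

Let $v$ be the quantum parameter. Put $q=v^2$, $s_a=v^a$ and
$$
(y|m)=\prod_{u=0}^{m-1}(1-q^{y-u}).
$$
Let $\binom im_q$ be the Gaussian polynomial $(i|m)/(m|m)$. The weight $w(\sigma)$ of a state is the product of the following factors.

- Positive crossing:
$$(-1)^m s_a^{-j-2m}s_b^{m-i}\,q^{(i-m)(j+m)+m(m-1)/2}\binom im_q(a-i+m|m).$$
- Negative crossing:
$$s_a^{j-m}s_b^{i}\,q^{-ij}\binom im_q(a-i+m|m).$$
- Split:
$$\gamma_d\,s_a^{-j}q^{dj}\binom li_q .$$
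- Merge:
$$\varphi_d\,s_a^{j}s_b^{2i}\,q^{-kl-i(j+k-d)}\binom{i+d}d_q\binom{j+k-d}{k-d}_q\frac{(a-d|i)\,(b-k+d|j)}{(c|l)} .$$
- Closing strand with $i$ balls: $q^{-i}$.

The coefficients $\gamma_d$ and $\varphi_d$ are Laurent polynomials in $v,s_a,s_b$, given in the Appendix. They do not depend on $i$ and $j$, and they equal $1$ if $k=0$.

### 2.2. The Jones and Deguchi–Akutsu Invariants

Cut $\Gamma$ at $e_0$ and apply the Reshetikhin–Turaev functor [RT], using at the vertices the maps of the Appendix. The result is a scalar endomorphism of a simple module, and the scalar is an isotopy invariant of $(\Gamma,e_0)$.

For a Jones coloring $n$, denote this scalar by $J(n;v)$. The closed spin network equals $J$ times the quantum dimension of the color of $e_0$.

For an $r$-coloring $\lambda$ and $v=\xi=e^{\pi\mathbf i/r}$, denote the scalar by $F_r(\lambda)$. Here $\xi^z$ means $e^{\pi\mathbf iz/r}$. Multiplying $F_r$ by the modified dimension of $e_0$ removes the dependence on $e_0$ [CGP]. For $r=2$ this gives Viro's $\underline\Delta^2$ with weights $\lambda_e-1$, see [V, Section 6.3]. Other scalings of the vertices, including Viro's, change these invariants by factors that do not depend on the embedding.

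**2.2.A. State Sums.**
$$
J(n;v)=v^{B(n)+\rho(n)}\sum w(\sigma),\qquad
F_r(\lambda)=\xi^{B(\lambda)+(1-r)\rho(\lambda)}\sum w(\sigma).
$$
*The first sum is over the states with at most $n_e$ balls on each segment of each edge $e$. The second is over the states with fewer than $r$ balls on every segment.*

This is proved in the Appendix. States of the second kind are called *small*. For $r=1$ the formula serves as a definition and gives $F_1=\xi^{B(\lambda)}$.

### 2.3. The Alexander Determinant

Let all defects be zero, so that $s_c=s_as_b$ at each vertex. Denote by $w_1(\sigma;s)$ the weight of a state at $q=1$, with the $s_e$ kept as variables. A single ball then has the following transition weights.

| | $a\to a$ | $a\to b$ | $b\to b$ |
|---|---|---|---|
| positive crossing | $s_b^{-1}$ | $1-s_a^{-2}$ | $s_a^{-1}$ |
| negative crossing | $s_b$ | $s_b(s_a^{-1}-s_a)$ | $s_a$ |

| | through $a$ | through $b$ |
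|---|---|---|
| split | $1$ | $s_a^{-1}$ |
| merge | $s_b^2(1-s_a^2)/(1-s_c^2)$ | $s_a(1-s_b^2)/(1-s_c^2)$ |

Multiply these local matrices from the bottom of the diagram to the top, and delete the first row and column. Call the result $T(s)$. For a complex flow $y$ put
$$
D(s)=\det(I-T(s)),\qquad \Delta(y)=e^{-\rho(y)}D(e^y).
$$

**2.3.A. Properties of the Determinant.**

1. *If $p(\sigma)$ is the number of balls at the bottom, then $\sum_\sigma z^{p(\sigma)}w_1(\sigma;s)=1/\det(I-zT(s))$ as power series in $z$.*
2. *$D(s)$ depends only on the squares $s_e^2$.*
3. *For a 2-coloring with zero defects, $F_2(\lambda)=\mathbf i^{B(\lambda)}\Delta(\pi\mathbf i\lambda/2)$.*

Thus $\Delta$ is Viro's invariant of a flow, with the framing factor removed and the normalization of Section 2.2.

*Proof.* (1) By the binomial theorem, the local weights at $q=1$ are the matrix entries of the symmetric powers of the local matrices. Hence the coefficient of $z^p$ is $\operatorname{tr}\operatorname{Sym}^pT$.

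(2) For each strand let $\ell$ be the product of the $s_e$ over the strands to its left. Multiply each transition weight by $\ell(\text{in})/\ell(\text{out})$. This conjugates $T$, and every entry of the tables becomes a function of the squares.

(3) At $q=-1$ and with at most one ball on each segment, the local weights are the entries of the exterior powers of the same matrices. For example, two balls at a crossing have weight $-(s_as_b)^{\mp1}$, which is the determinant. The closing strands contribute $(-1)^p$. So the sum is $\sum_p(-1)^p\operatorname{tr}\Lambda^pT=D$. ∎

## 3. The Limit Theorem

### 3.1. Statement

Fix $r\ge1$, a positive integer flow $x$, and an integer coloring $\alpha$ with all defects less than $r$. The colors of $\alpha$ may be negative. For $\theta\in\mathbb C$ put $\tau=r\theta/(\pi\mathbf i)$, so that $\xi^\tau=e^\theta$.

**3.1.A. Limit Theorem.** *There is $\theta_0>0$ such that for $0<|\theta|<\theta_0$ we have $\Delta(r\theta x)\ne0$ and*
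$$
\lim_{N\to\infty}e^{-\theta(N-\tau)B(x)}\,J\big(Nx+\alpha;\ \xi e^{\theta/N}\big)
=(-1)^{\rho(\alpha)}\,\frac{F_r(\alpha+\tau x)}{\Delta(r\theta x)},
$$
*where $N$ runs over the multiples of $4r$.*

In the rest of this section
$$h=\theta/N,\quad v=e^{\pi\mathbf i/r+h},\quad \zeta=\xi^2,\quad n=Nx+\alpha,\quad \lambda=\alpha+\tau x.$$
Then $q=\zeta e^{2h}\to\zeta$ and $v^{n_e}\to\xi^{\lambda_e}$. For small $\theta\ne0$, $\lambda$ is an $r$-coloring, and for large $N$, $n$ is a Jones coloring.

**3.1.B. Example.** Take the planar theta graph with zero defects, cut at the thin edge $a$. Write $\{y\}=v^y-v^{-y}$. Then $J=\{c+1\}/\{a+1\}$ and $\Delta(y)=\sinh y_a/\sinh y_c$. The theorem gives
$$F_r=\frac{\{c+1\}/\{rc\}}{\{a+1\}/\{ra\}},$$
the ratio of the modified dimensions of $c$ and $a$. So the Alexander invariant is exactly the factor that turns quantum dimensions into modified ones.

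### 3.2. Uniform Estimate

**3.2.A. Exponential Decay of Weights.** *There are $\theta_0>0$ and $\kappa<1$ such that for each $\theta$ with $0<|\theta|<\theta_0$ there is a constant $C$ with*
$$|w(\sigma)|\le C\kappa^{L(\sigma)}$$
*for all large $N$ and all states in the sum for $J(n;v)$.*

*Proof.* Write $X\lesssim Y$ if
$$X\le C(1+L)^Ce^{C_0|\theta|L}\,Y$$
for all these states and all large $N$, where $C$ may depend on $\theta$ but $C_0$ may not. Write $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Put $y^{\underline m}=y(y-1)\cdots(y-m+1)$.

All numbers of balls are $O(N)$. Therefore the monomials in $s_e$ and $q$ in Section 2.1 are $\asymp1$ in modulus. The coefficients $\gamma_d,\varphi_d$ are bounded.

*Step 1. Products.* For an integer $1\le u\le\max n_e$ we have
$$
|1-q^u|=e^{O(|\theta|)}\cdot\begin{cases}|1-\zeta^u|,& r\nmid u,\\ 2|h|u,& r\mid u,\end{cases}
$$
and $2|h|u\le1$ if $\theta$ is small. Since $\prod_{u=1}^{r-1}|1-\zeta^u|=r$, each product occurring in the weights satisfies
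$$
|(y|m)|\asymp r^{m/r}\prod_{\substack{y-m<u\le y\\ r\mid u}}2|h|u. \tag{1}
$$

Apply (1) to $(i|m)/(m|m)$, and put $I=\lfloor i/r\rfloor$, $M=\lfloor m/r\rfloor$. The denominator involves $M$ multiples of $r$. The numerator involves $M$ or $M+1$ of them, starting from $rI$ and going down. Hence
$$
\left|\binom im_q\right|^r\lesssim\binom IM^r\le\binom{rI}{rM}\lesssim\binom im. \tag{2}
$$

In each of the remaining products, $y$ differs from a color $n_e$ by at most $L+r$. Every $u$ in $(y-m,y]$ then satisfies $n_e/u\le 2L+r+1$. So the numbers $2|h|u$ lie between $C^{-1}(1+L)^{-1}$ and $1$, and they increase with $u$. Compare the $r$-th power of each factor of (1) with the products of the $r$ neighboring terms on either side of it. Only a bounded number of terms at the ends are left over, so
$$
|(y|m)|^r\asymp(2r|h|)^m\,y^{\underline m}. \tag{3}
$$

*Step 2. Merges.* Put $a'=a-d$, $b'=b-k+d$ and $c'=a'+b'=c+k$. By (2) and (3), the $r$-th power of the modulus of the weight of a merge is $\lesssim a'^{\underline i}\,b'^{\underline j}/c^{\underline l}$.

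Arrange the fractions $u/a'$ for $0\le u<i$ and $u/b'$ for $0\le u<j$ in increasing order, $f_0\le\dots\le f_{l-1}$. At most $c'f+2$ of them are $\le f$. Hence $f_u\ge(u-1)/c'$, and for $l\ge1$
$$
\prod_{u<l}(1-f_u)\le\frac{c'}{c'-l+1}\prod_{u<l}\Big(1-\frac u{c'}\Big)\le l\prod_{u<l}\Big(1-\frac u{c'}\Big).
$$
Also $c'^{\underline l}/c^{\underline l}\le(l+1)^k$. Since $a'/c'\to x_a/x_c$ and $b'/c'\to x_b/x_c$, we obtain
$$
a'^{\underline i}\,b'^{\underline j}/c^{\underline l}\lesssim(x_a/x_c)^i(x_b/x_c)^j .
$$
Together with (2) and (3), and with $C_1=4r\max x_e$, this gives
$$
|w(\sigma)|^r\lesssim\prod_{\text{crossings}}\binom im(C_1|\theta|)^m\ \prod_{\text{splits}}\binom li\ \prod_{\text{merges}}\Big(\frac{x_a}{x_c}\Big)^i\Big(\frac{x_b}{x_c}\Big)^j. \tag{4}
$$

*Step 3. The walk along the flow.* Define a matrix $P$ indexed by segments. Its entry from a segment to a segment that follows it along the graph is $1$ at a crossing, $1$ at a split, and $x_a/x_c$ or $x_b/x_c$ at a merge. All other entries are zero.

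Multiplying the entries by $x_{\rm out}/x_{\rm in}$ gives a stochastic matrix. This matrix is irreducible by Section 1.1. So the submatrix $P'$ obtained by deleting the cut segment has spectral radius less than $1$.

Put $g=(I-P')^{-1}(1,\dots,1)^t$, and set $g=0$ on the cut segment. On all other segments $g>0$ and $Pg=g-1$. Hence there is $\kappa_1<1$, independent of $\theta$, such that for small $\theta$ the following inequalities hold whenever the incoming segment is not the cut one:
$$
\begin{aligned}
&g_{a,\rm out}+C_1|\theta|\,g_{b,\rm out}\le\kappa_1g_{a,\rm in},\quad g_{b,\rm out}\le\kappa_1g_{b,\rm in}&&\text{at a crossing},\\
&g_a+g_b\le\kappa_1g_c&&\text{at a split},\\
&(x_a/x_c)g_c\le\kappa_1g_a,\quad (x_b/x_c)g_c\le\kappa_1g_b&&\text{at a merge}.
\end{aligned}
$$

Multiply each factor of (4) by $g^{\#\text{balls}}$ for each of its outgoing segments, and divide it by the same for each incoming segment. The product does not change. The cut segment has no balls and contributes $1$.

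Now use $\binom im X^{i-m}Y^m\le(X+Y)^i$. Each modified factor is at most a constant times $\kappa_1$ raised to the number of incoming balls. The constant accounts for the $d$ and $k-d$ extra balls at a vertex. Thus
$$|w(\sigma)|^r\le C(1+L)^C\big(\kappa_1e^{C_0|\theta|}\big)^L.$$
It remains to choose $\theta_0$ so that $\kappa_1e^{C_0\theta_0}<1$. ∎

### 3.3. Packets and Remainders

Let $w_\infty(\sigma)$ be the weight of an arbitrary state at $v=\xi$, $s_e=\xi^{\lambda_e}$. The denominators do not vanish, because $s_e^{2r}\ne1$.

**3.3.A. Factorization.** *If $w_\infty(\sigma)\ne0$, then $\sigma=r\sigma'+\sigma''$ for a unique state $\sigma'$ with zero defects and a unique small state $\sigma''$. For any such pair,*
$$w_\infty(r\sigma'+\sigma'')=w_1(\sigma';s^r)\,w_\infty(\sigma'').$$

*Proof.* We use the $q$-Lucas theorem: for $0\le i_0,m_0<r$,
$$
\binom{rI+i_0}{rM+m_0}_\zeta=\binom IM\binom{i_0}{m_0}_\zeta .
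$$
Say that $i$ balls contain $\lfloor i/r\rfloor$ *packets*. If $\binom im_\zeta\ne0$, then dividing $i$ balls into groups of $m$ and $i-m$ preserves the total number of packets. Uniting groups, adding balls, and removing a group of fewer than $r$ balls that has been divided off cannot decrease this number.

Each local move of Section 1.4 is composed of these operations, and each division comes with its Gaussian coefficient in Section 2.1. At a merge the removed groups have sizes $d$ and $k-d$, both less than $r$. So in a state of nonzero weight, the number of packets at a horizontal level does not decrease from the bottom to the top.

The top and bottom levels carry the same balls. Hence this number is constant, and none of the additions in Section 1.4 involves a carry modulo $r$. The quotients and the remainders modulo $r$ therefore form states $\sigma'$ and $\sigma''$, with the numbers $d$ and the defects going to $\sigma''$.

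For the weights, the Gaussian coefficients factor by the $q$-Lucas theorem. If $y$ differs from a color $\lambda_e$ by an integer, then $(y|m)$ depends on this integer only modulo $r$, and
$$(y|rM+m_0)=(1-s_e^{2r})^M\,(y|m_0).$$
The powers of $s_e$ factor because their exponents are linear. The powers of $\zeta$ depend only on the remainders, with one exception: the expression $(-1)^m\zeta^{m(m-1)/2}$ changes sign when $m$ increases by $r$. This supplies the sign $(-1)^M$ in $w_1(\sigma';s^r)$. ∎

### 3.4. Proof of the Limit Theorem

Each state occurs in the sum for $J(n;v)$ when $N$ is large, and its weight tends to $w_\infty(\sigma)$. By 3.2.A and dominated convergence,
$$v^{-B(n)-\rho(n)}J(n;v)\to\sum_\sigma w_\infty(\sigma).$$

We have $s_e^r=(-1)^{\alpha_e}e^{r\theta x_e}$. Apply 3.2.A with $(r,\alpha,\theta)$ replaced by $(1,0,r\theta)$ and pass to the limit. It shows that the series 2.3.A(1) at $s^r$ converges absolutely in a disc of radius greater than $1$. Hence $D(s^r)\ne0$, and the sum at $z=1$ is $1/D(s^r)$. By 2.3.A(2), $D(s^r)=D(e^{r\theta x})$.

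By 3.3.A and 2.2.A,
$$
\sum_\sigma w_\infty(\sigma)=\frac{\xi^{-B(\lambda)+(r-1)\rho(\lambda)}F_r(\lambda)}{D(e^{r\theta x})}
=(-1)^{\rho(\alpha)}\,\xi^{-B(\lambda)-\rho(\lambda)}\,\frac{F_r(\lambda)}{\Delta(r\theta x)}.
$$

Finally, $v^{\rho(n)}\to\xi^{\rho(\lambda)}$. Expanding the quadratic form and using $4r\mid N$, we find
$$v^{B(n)}=\xi^{B(\lambda)}\,e^{\theta(N-\tau)B(x)}\,e^{hB(\alpha)}.$$
The last factor tends to $1$. ∎

## 4. Consequences

### 4.1. The Jones Invariants Determine the Alexander Relatives

**4.1.A. Determination Theorem.** *Let $\Gamma$ and $\Gamma'$ be two embeddings of the same abstract framed graph, with equal invariants $J$ for all Jones colorings. Then their invariants $F_r$ are equal for all $r$ and all $r$-colorings. In particular, their $sl(2)$-Alexander invariants are equal.*

*Proof.* Apply 3.1.A with $r=1$, $\alpha=0$ and real $\theta$. The limit is finite and nonzero, so the growth rate of $J$ determines $B(x)$. Hence the forms $B$ of the two graphs agree on positive integer flows, and so on all flows. The value of the limit then shows that $\Delta(\theta x)$ is the same for both graphs.

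Next we check that the sign $(-1)^{\rho(\alpha)}$ is the same. The edges with odd $\alpha_e$ form disjoint circles. Orient them, obtaining a flow $x'$. By Whitney's formula, the total rotation number of their projections is congruent modulo $2$ to the number of circles plus $2B(x')$.

This rotation number is also a sum of local terms. Each closing strand on the circles contributes $\pm1$, and these terms add up to $\rho(\alpha)+\alpha_{e_0}$ modulo $2$. Each vertex where a circle passes from one thin edge to the other contributes $\pm\frac12$, and these terms depend only on the abstract framed graph. So $\rho(\alpha)$ has the same parity for both embeddings.

Now 3.1.A shows that the two invariants $F_r$ agree at $\alpha+\tau x$ for all positive integer flows $x$ and all small $\tau\ne0$. They are meromorphic functions on $\alpha+H_1(\Gamma;\mathbb C)$, and the directions of positive integer flows are dense in an open real cone. Hence they agree identically.

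Finally, every $r$-coloring lies in such a set. Indeed, the equations $a+b-c=2k$ are given by the incidence matrix of a graph, so they have an integer solution whenever they have a complex one. ∎

### 4.2. Loop Expansion

Let $r=1$, $\alpha=0$ and $h=\theta/N$. Then $q=e^{2h}$, and $s=e^{\theta x}$ does not depend on $N$.

**4.2.A. Rationality Theorem.** *There are $P_p\in\mathbb Q[s_e^{\pm1},(1-s_e^2)^{-1}]$, independent of $x$ and with $P_0=1$, such that for $0<|\theta|<\theta_0$ there is an asymptotic expansion*
$$
v^{-B(Nx)-\rho(Nx)}J(Nx;v)\ \sim\ \sum_{p\ge0}\frac{P_p(s)}{D(s)^{2p+1}}\,h^p .
$$

*Proof.* We combine 3.2.A with Rozansky's method of differentiating a determinant [R1].

Write $w(\sigma)=w_1(\sigma;s)\,e^{G}$. By Section 2.1, $G$ is a sum, with signs, of a bounded number of terms of three kinds:

- $h$ times a polynomial of degree at most $2$ in the local data;
- a sum of $\log\frac{e^{2hu}-1}{2hu}$ over an interval of integers $u$;
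- a sum of $\log\frac{1-s_e^2e^{-2hu}}{1-s_e^2}$ over an interval of integers $u$.

The ends of the intervals are affine functions of the local data. So the coefficient of $h^p$ in $G$ is a polynomial in the local data of degree at most $p+1$. Consequently the coefficient of $h^p$ in $e^G$ is a polynomial $G_p(\sigma)$ of degree at most $2p$, with coefficients in the stated ring.

For a suitable $\varepsilon>0$, the function $G$ is analytic and uniformly bounded in the disc $|h|\le\varepsilon(1+L)^{-2}$. For states with $L\le N^{1/3}$, Cauchy's estimate bounds the remainder of $e^G$ after the term $h^p$ by $C(1+L)^{2p+2}|h|^{p+1}$. By 3.2.A, both $w$ and $w_1$ are $O(\kappa^L)$. So these remainders sum to $O(|h|^{p+1})$, and the states with $L>N^{1/3}$ contribute less than any power of $h$.

The $p$-th coefficient of the expansion is therefore $\sum_\sigma G_p(\sigma)w_1(\sigma;s)$.

Now regard the entries of the local matrices of Section 2.3 as independent variables. Then $w_1(\sigma)$ is a multiple of a monomial in them, and the local data are linear in the exponents of this monomial. The series $\sum w_1(\sigma)$ converges to $1/D$ near the actual values of the entries. Inserting $G_p$ amounts to applying a polynomial of degree at most $2p$ in the Euler operators $z\,\partial/\partial z$ of these variables. The result has denominator $D^{2p+1}$. ∎

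### 4.3. Links

Connectedness is essential in Step 3 of 3.2.A. Nevertheless, the theorem reaches all links, including those whose Conway function vanishes.

Present a link as a closed braid, colored with $\alpha+\tau x$, where $x$ is positive on every component. The identity of two neighboring strands is a linear combination, over $k=0,\dots,r-1$, of a merge of defect $k$ followed by a split of defect $k$. For $r=2$ this is Viro's junction relation.

Apply this relation once to each pair of neighboring strands. It writes $F_r$ of the link as a finite linear combination of invariants $F_r$ of one connected graph with a positive flow. By 3.1.A, each of these is a quotient of two limits of spin networks, up to the explicit factors in that theorem.

## 5. Appendix. Derivation of the Weights

### 5.1. Modules

Put $[y]=\{y\}/\{1\}$ and $\{y;m\}=\{y\}\{y-1\}\cdots\{y-m+1\}$. We use the coproduct
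$$E\mapsto E\otimes K+1\otimes E,\qquad F\mapsto F\otimes1+K^{-1}\otimes F,\qquad K=v^H.$$
The module of color $a$ has a basis $e_i$ with
$$He_i=(a-2i)e_i,\qquad Fe_i=e_{i+1},\qquad Ee_i=[i][a-i+1]e_{i-1}.$$
The index $i$ is the number of balls. In the Jones case $0\le i\le a$. In the case $v=\xi$, $r\ge2$, $a\notin\mathbb Z$, we have $0\le i<r$. Vectors with larger indices are zero.

We use the following standard facts, see [RT], [CGP]. These modules are simple objects of ribbon categories, with pivotal elements $K$ and $K^{1-r}$ respectively. For each vertex allowed in Section 1.2, the tensor product of the modules $a$ and $b$ is semisimple and contains the module $c$ exactly once. The braiding is the flip composed with
$$R=v^{H\otimes H/2}\sum_m v^{m(m-1)/2}\frac{\{1\}^m}{[m]!}\,E^m\otimes F^m,$$
where $m<r$ in the second case.

We pass to the notation of Section 2.1 by
$$
{i\brack m}=v^{-m(i-m)}\binom im_q,\qquad \{y;m\}=(-1)^mv^{-my+m(m-1)/2}(y|m). \tag{5}
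$$

### 5.2. Crossings and Closing Strands

The coefficient of $e_{i-m}\otimes e_{j+m}$ in $R^{\pm1}(e_i\otimes e_j)$ is ${i\brack m}\{a-i+m;m\}$ multiplied, respectively, by
$$
v^{(a-2i+2m)(b-2j-2m)/2+m(m-1)/2}\qquad\text{or}\qquad(-1)^mv^{-(a-2i)(b-2j)/2-m(m-1)/2}.
$$
By (5), these coefficients are $v^{\pm ab/2}$ times the weights of crossings.

A closing strand contributes the pivotal element, that is, $v^aq^{-i}$ or $\xi^{(1-r)a}q^{-i}$. The extracted monomials give the prefactors in 2.2.A.

### 5.3. Splits

The vector $\sum_d\gamma_d\,e_d\otimes e_{k-d}$ is killed by $E$ exactly when
$$\gamma_{d+1}[d+1][a-d]\,v^{b-2k+2d+2}+\gamma_d[k-d][b-k+d+1]=0.$$
We take the solution
$$\gamma_d=(-1)^dv^{-d(b-2k+d+1)}{k\brack d}\{a-d;k-d\}\{b-k+d;d\}.$$
The split sends $e_l$ to the image of this vector under $F^l$. On the tensor product $F^l$ acts as $\sum_{i+j=l}\binom li_qF^iK^{-j}\otimes F^j$. This gives the weight of a split.

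### 5.4. Merges

Under a module map to the module $c$, the coefficient of $e_0$ is a functional $\varphi$ that vanishes on the image of $F$. This condition determines $\varphi$ up to a factor, and we take
$$\varphi(e_d\otimes e_{k-d})=\varphi_d=(-1)^dv^{-d(a-d+1)}.$$
The coefficient of $e_l$ in the image of a weight vector $z$ is then $\varphi(E^lz)\,\{1\}^l/([l]!\,\{c;l\})$.

On the tensor product $E^l$ acts as $\sum_{i+j=l}\binom li_qE^i\otimes E^jK^i$. For $z=e_{i+d}\otimes e_{j+k-d}$, the term with indices $i,j$ contributes
$$
\varphi_d\,v^{ij+i(b-2(j+k-d))}{i+d\brack d}{j+k-d\brack k-d}\frac{\{a-d;i\}\{b-k+d;j\}}{\{c;l\}}.
$$
By (5), this is the weight of a merge. Composing all these maps and evaluating on $e_0$ at the cut proves 2.2.A. ∎
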